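# Setting of steady composition and temperature in a non-ideal multicomponent droplet growing from an arbitrary initial state in a vapor-gas environment

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nonisothermal growth of a droplet is studied for any number of vapors forming a thermodynamically stable, non-ideal solution. For the diffusion-controlled and free-molecular regimes, it is proved that a state of steady growth exists if and only if the vapor mixture is metastable, that this state is unique, and that it is reached from every initial composition and temperature. The approach obeys power laws whose exponents are real and follow from a symmetric eigenvalue problem. A bound valid at all times is obtained and extended to droplets that are not mixed internally. With capillarity and a finite Knudsen number included, the deviation from the steady state generally decays only as the inverse radius. The power laws then describe the loss of memory of the initial state.

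*Keywords*: Multicomponent condensation; Droplet growth; Non-ideal solution; Condensation heat; Global stability; Transition regime

## 1. Introduction

This paper aims to prove that a droplet growing in a mixture of several vapors and a passive gas acquires the same composition and temperature whatever its initial state, and to find the laws by which this happens. Self-similar theories of droplet growth and kinetic theories of the nucleation stage rely on this property. The solution in the droplet may be non-ideal, and the condensation heat is taken into account. Transport in the gas is assumed quasi-steady, the Stefan flow is neglected, and the distant environment does not change.

Kulmala et al. (1993) found the steady concentration of an ideal binary droplet. Kuni et al. (2009) showed that, in isothermal binary condensation, a small deviation from the steady concentration decreases with the radius $R$ as $R^{-3(1+\eta)}$, $\eta>0$. They treated finite deviations for ideal solutions and concluded that some initial concentrations have to be excluded. Kuchma et al. (2011) developed the isothermal binary problem further, and Kuchma et al. (2013, 2014) derived and studied the equations of the transient stage for nonisothermal binary and multicomponent droplets. For an ideal isothermal multicomponent solution, uniqueness of the steady composition had been shown, and its stability discussed, by Kurasov (1993).

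In the general theory of Kuchma et al. (2016), uniqueness of the steady state and its independence of the initial composition are used without proof, and we know of no proof elsewhere. The difficulty is that only the isothermal binary problem reduces to one equation. A third component or a variable temperature could in principle allow several steady states or sustained oscillations. We use concavity of entropy to exclude these possibilities. Related arguments are known for flow apparatus of fixed size (Rouchon & Creff, 1993; Ydstie & Alonso, 1997), whereas a droplet grows without bound and might also disappear.

We first express the fluxes of matter and heat through one convex potential (Section 2). This gives existence and uniqueness of the steady state (Section 3) and all exponents of the power laws (Section 4). We then prove that the steady state is reached from any initial state, and remove the assumption of internal mixing (Section 5). Finally, we include capillarity and the transition between the regimes (Section 6).

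## 2. Starting relations of nonisothermal multicomponent condensation

Let the droplet contain $x_i$ molecules of component $i=1,\dots,N$ at temperature $T$, measured in energy units. We write

$$X=\sum_i x_i,\qquad c_i=x_i/X,\qquad u=(c,T),\qquad Xv(u)=4\pi R^3/3,\tag{1}$$

where $v$ is the volume per molecule. The balances of matter and heat are (Fuchs, 1959)

$$\frac{dx_i}{dt}=R^m\,[K_i-W_i(u)],\tag{2}$$

$$XC\,\frac{dT}{dt}=\sum_i q_i\frac{dx_i}{dt}-R^m\kappa\,(T-T_e).\tag{3}$$

Here $C(u)$ is the heat capacity of the liquid per molecule, $q_i(u)$ is the heat released per condensed molecule, $T_e$ is the ambient temperature, and the constant $\kappa$ characterizes heat exchange with the gas. The coefficients are

$$\begin{aligned}
&m=1,&&K_i=\frac{4\pi D_ip_i}{T_e},&&W_i=\frac{4\pi D_i\,p_{i\infty}(u)}{T_e}&&\text{(diffusion-controlled regime)},\\
&m=2,&&K_i=\frac{\pi\alpha_iw_ip_i}{T_e},&&W_i=\frac{\pi\alpha_iw_i\,p_{i\infty}(u)}{(T_eT)^{1/2}}&&\text{(free-molecular regime)}.
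\end{aligned}\tag{4}$$

In these formulas $p_i>0$ is the ambient partial pressure, $p_{i\infty}$ the saturation pressure over the solution, $D_i$ the diffusion coefficient, $\alpha_i$ the condensation coefficient, and $w_i$ the mean thermal velocity at $T_e$. Diffusion is driven by differences of partial pressure, as is appropriate in an isobaric gas of nonuniform temperature.

The vapors are ideal gases with constant isobaric heat capacities $C_i$. We choose the energy zeros so that their molecular enthalpies are $C_iT$. A molecule then carries the energy $b_iT$, where $b_i=C_i$ for $m=1$ and $b_i=C_i-1/2$ for $m=2$. Let $\mu_i$ and $h_i$ be the chemical potentials and partial enthalpies in the liquid. Since $p_{i\infty}\propto T^{C_i}e^{\mu_i/T}$, in both regimes

$$W_i=A_iT^{b_i}e^{\mu_i/T},\qquad q_i=b_iT-h_i=T^2\,\frac{\partial\ln W_i}{\partial T},\tag{5}$$

with constants $A_i>0$.

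We make four assumptions.

**(A) Range of the model.** The states $u$ form the set $U$ of all compositions and of temperatures $T_-\le T\le T_+$, where $0<T_-<T_e<T_+$. The right-hand side of Eq. (3) is positive at $T_-$ and negative at $T_+$, so the temperature stays in this range. The functions $v$, $C$, $q_i$ are positive and continuous on $U$. Each $W_i$ is continuous and vanishes at $c_i=0$. All thermodynamic functions are smooth where every $c_i>0$.

**(B) Stability of the solution.** For every nonzero isothermal variation of composition, $\sum_i\delta c_i\,\delta\mu_i>0$. The activity coefficients are otherwise arbitrary.

**(C) Sufficient passive gas.** The vapors provide only a part of the heat exchange:

$$\kappa_0\equiv\kappa-\sum_i b_iK_i>0.\tag{6}$$

**(D) Metastability of the mixture.** For at least one composition with all $c_i>0$,

$$\sum_i c_i\ln\frac{p_{i\infty}(c,T_e)}{p_i}<0.\tag{7}$$

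No inequality between $p_i$ and $p_{i\infty}$ is imposed during growth, so components may evaporate for some time.

Let $H$ and $S$ be the enthalpy and entropy of the droplet. We introduce the vector $z=(H,x_1,\dots,x_N)$, whose first entry has index 0, and the time $\tau$ given by $d\tau=R^mdt$. Since $dH=XC\,dT+\sum_ih_i\,dx_i$, Eqs. (2), (3) and (5) become

$$\frac{dz}{d\tau}=K-W(u)\equiv j(u),\qquad K_0=\kappa T_e,\qquad W_0=T\Big(\kappa_0+\sum_ib_iW_i\Big).\tag{8}$$

Sums over $i$ always run from 1 to $N$. The Gibbs and Euler relations read

$$dS=-\xi\cdot dz,\qquad S=-\xi\cdot z,\qquad \xi\equiv(-1/T,\ \mu_1/T,\dots,\mu_N/T).\tag{9}$$

The basis of what follows is that, by Eqs. (5) and (8), the vector $W$ is a gradient with respect to $\xi$, however far the droplet is from equilibrium:

$$W=\nabla P(\xi),\qquad P(\xi)=\sum_iA_ie^{\xi_i}(-\xi_0)^{-b_i}-\kappa_0\ln(-\xi_0).\tag{10}$$

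The Hessian $M$ of $P$ is positive definite, because

$$\delta\xi\cdot M\delta\xi=\sum_iW_i(\delta\xi_i+b_iT\delta\xi_0)^2+\Big(\kappa_0+\sum_ib_iW_i\Big)T^2\delta\xi_0^2.\tag{11}$$

Any vector $W$ with positive entries determines $T$ by Eq. (8), and then all $\xi_i$ by Eq. (5). Hence the Legendre transform $Q$ of $P$ is defined on all positive vectors, $\xi=\nabla Q(W)$, and the Hessian of $Q$ is $M^{-1}$. Since $T\le W_0/\kappa_0$, the matrix $M$ is bounded when $W$ is bounded. Thus, in a bounded box of positive vectors containing $K$ and all positive $W(u)$,

$$[\nabla Q(W)-\nabla Q(W')]\cdot(W-W')\ge\gamma\,|W-W'|^2\tag{12}$$

with a constant $\gamma>0$ (in norms, energies are measured in units of $T_e$).

Put $\zeta(u)=z/X$. This vector determines $u$, because $C>0$. We measure the difference between two states by the relative entropy

$$B(u,u')\equiv\zeta(u)\cdot[\xi(u)-\xi(u')].\tag{13}$$

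Expressing enthalpy and entropy at $T$ through their values at $T'$ gives

$$T'B=\int_{T'}^{T}C(c,\theta)\Big(1-\frac{T'}{\theta}\Big)d\theta+\sum_ic_i\,[\mu_i(c,T')-\mu_i(c',T')].\tag{14}$$

The integral is positive for $T\ne T'$. The sum is the height of the Gibbs energy per molecule above its tangent plane at $c'$, and is positive for $c\ne c'$ by (B). Therefore $B>0$ for $u\ne u'$.

Everything below also applies to isothermal condensation. One sets $T=T_e$, omits Eq. (3), assumption (C) and the entries with index 0, and replaces $S$ by $-\sum_ix_i\mu_i/T_e$.

## 3. Existence and uniqueness of the steady state

In the variable $s$ defined by $ds=d\tau/X$, Eq. (8) separates into

$$\frac{d\zeta}{ds}=j(u)-J(u)\zeta,\qquad \frac{d\ln X}{ds}=J(u)\equiv\sum_i(K_i-W_i).\tag{15}$$

The first equation is a closed system $du/ds=f(u)$. Its steady states $u_s$ satisfy

$$j(u_s)=J_s\zeta_s,\quad\text{that is,}\quad K_i-W_i(u_s)=J_sc_{is},\qquad \kappa(T_s-T_e)=J_s\sum_iq_ic_{is}.\tag{16}$$

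By (A), there is a small $c_*>0$ such that $dc_i/ds=K_i-W_i-c_iJ\ge K_i/2$ whenever $c_i\le c_*$. Let $\Omega$ be the part of $U$ where all $c_i\ge c_*$. It is compact and convex, and $f$ points strictly inward on its boundary. Every trajectory enters $\Omega$ within a bounded interval of $s$ and stays there. By Brouwer's fixed-point theorem, $f$ has a zero in $\Omega$.

Every zero of $f$ has $J_s>0$. Suppose instead that $J_s\le0$. Then Eq. (16) gives $T_s\le T_e$ and $W_i(u_s)\ge K_i$. As $W_i$ increases with temperature, $p_{i\infty}(c_s,T_e)\ge p_i$ for all $i$. For any composition $c$ it follows that

$$\sum_ic_i\ln\frac{p_{i\infty}(c,T_e)}{p_i}\ge B\big((c,T_e),(c_s,T_e)\big)\ge0,$$

which contradicts (D). Conversely, if a steady state with $J_s>0$ exists, the same reasoning gives $p_{i\infty}(c_s,T_e)<p_i$, so that (D) holds.

To prove uniqueness, take vectors $y=Y\zeta(u)$ with $Y>0$ and $K-y$ positive, and define

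$$\Phi(y)=-S(y)+Q(K-y).\tag{17}$$

For any steady state put $y_s=J_s\zeta_s$. Then $\nabla Q(K-y_s)=\xi_s$ by Eq. (16), and Eqs. (9) and (13) give

$$\Phi(y)-\Phi(y_s)=YB(u,u_s)+\big[Q(K-y)-Q(K-y_s)+\xi_s\cdot(y-y_s)\big].\tag{18}$$

The bracket is positive for $y\ne y_s$, since $Q$ is strictly convex. Every steady state is thus the strict global minimum of $\Phi$, and there can be only one.

*Under assumptions (A)–(C), a state of steady growth exists if and only if the mixture is metastable. It is unique, and is found by minimizing $\Phi$.*

The function $-Q$ has the form of an ideal-gas entropy. The kinetic problem of steady growth is therefore equivalent to finding the liquid-gas equilibrium of a fictitious closed system with total energy $K_0$ and total amounts $K_i$.

## 4. Power laws at the diffusion-controlled and free-molecular regimes

Consider a trajectory that tends to $u_s$; Section 5 shows that all trajectories do. Linearization of Eq. (15) gives

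$$\frac{d\,\delta\zeta}{ds}=-J_s\,\delta\zeta-M\delta\xi-\zeta_s\,\delta J.\tag{19}$$

We multiply this by the variation $\delta'\xi$ produced by another, arbitrary variation $\delta'u$. The last term drops out by the Gibbs–Duhem relation $\zeta_s\cdot\delta'\xi=0$. The remaining bilinear forms $\delta'\xi\cdot\delta\zeta$ and $\delta'\xi\cdot M\delta\xi$ are symmetric, being generated by the Hessians of $-S$ and $P$. In the variables $\delta u=(\delta c_1,\dots,\delta c_{N-1},\delta T)$, their matrices $E_S$ and $E_P$ are given by

$$\delta u\cdot E_S\,\delta u=\frac1T\sum_i\delta c_i\,(\delta\mu_i)_T+C\Big(\frac{\delta T}{T}\Big)^2,\tag{20}$$

$$\delta u\cdot E_P\,\delta u=\sum_iW_i\Big[\frac{(\delta\mu_i)_T}{T}+\frac{q_i\,\delta T}{T^2}\Big]^2+\kappa_s\Big(\frac{\delta T}{T}\Big)^2.\tag{21}$$

Here $\kappa_s=\kappa_0+\sum_ib_iW_i$, and all coefficients are taken at $u_s$. Both matrices are positive definite. Equation (19) becomes

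$$\frac{d\,\delta u}{ds}=-J_s(1+\hat\eta)\,\delta u,\qquad \hat\eta\equiv(J_sE_S)^{-1}E_P.\tag{22}$$

Two positive definite forms can be diagonalized together. Hence $\hat\eta$ is diagonalizable, with real eigenvalues $0<\eta_1\le\dots\le\eta_N$ (there are $N-1$ in the isothermal case).

By Eq. (1), $d\ln R/ds=(J+f\cdot\nabla\ln v)/3$, which equals $J_s/3$ at $u_s$. Near $u_s$ we therefore have the autonomous system

$$\frac{du}{d\ln R}=-3(1+\hat\eta)(u-u_s)+O(|u-u_s|^2).\tag{23}$$

We use Levinson's theorem (Coddington & Levinson, 1955, Ch. 3). It states that if a constant matrix $\mathsf A$ has a basis of eigenvectors $e_k$ with eigenvalues $\nu_k$, and $\int^\infty\|\mathsf B(l)\|dl<\infty$, then $dy/dl=[\mathsf A+\mathsf B(l)]y$ has a basis of solutions $e^{\nu_kl}[e_k+o(1)]$. Since the linear part of Eq. (23) is stable, $u-u_s$ decays exponentially in $l=\ln R$. The remainder can then be written as $\mathsf B(l)(u-u_s)$ with integrable $\mathsf B$. Consequently, *unless $u\equiv u_s$,*

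$$u-u_s=R^{-3(1+\eta_k)}\,[a+o(1)]\tag{24}$$

*for some $k$, where $a\ne0$ is an eigenvector of $\hat\eta$ belonging to $\eta_k$.* The final approach is thus free of oscillations. Trajectories with $\eta_k>\eta_1$ lie on the strong stable manifold, which has lower dimension (Hartman, 1964, Ch. IX). For almost all initial states, therefore, $k=1$.

From $dX/dt=R^mJ$ we obtain

$$R^{3-m}\simeq\frac{3-m}{4\pi}\,v_sJ_s\,t,\qquad |u-u_s|\propto t^{-3(1+\eta_k)/(3-m)}.\tag{25}$$

For $m=2$ these laws describe a real droplet only while $R$ is small compared with the mean free path $\lambda$.

For a binary droplet the exponents are explicit. Put $\Gamma=\partial\ln p_{1\infty}/\partial\ln c_1>0$, so that $(\delta\mu_1)_T=T\Gamma\delta c_1/c_1$ and $(\delta\mu_2)_T=-T\Gamma\delta c_1/c_2$. Equations (20)–(22) give

$$\eta_{1,2}=\frac{\eta_c+\eta_T}{2}\mp\left[\frac{(\eta_c-\eta_T)^2}{4}+\frac{\Gamma c_1c_2}{CJ_s^2T^2}\Big(\frac{q_1W_1}{c_1}-\frac{q_2W_2}{c_2}\Big)^2\right]^{1/2},\tag{26}$$

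$$\eta_c=\frac{\Gamma}{J_s}\Big(\frac{c_2W_1}{c_1}+\frac{c_1W_2}{c_2}\Big),\qquad \eta_T=\frac{\kappa_s+(W_1q_1^2+W_2q_2^2)/T^2}{CJ_s}.\tag{27}$$

In the isothermal problem only $\eta_c$ remains. It coincides with the parameters $\eta$ (for $m=1$) and $\chi$ (for $m=2$) of Kuni et al. (2009).

Equation (26) shows that $\eta_1\le\eta_c$: at a given steady state, thermal effects can only slow the setting. If evaporation of the second component is negligible ($W_2\to0$), then $\eta_1\eta_2=\eta_c\kappa_s/(CJ_s)$. Together with $\eta_2\ge\eta_T$, this gives

$$\eta_1\le\frac{\eta_c}{1+W_1q_1^2/(\kappa_sT^2)}.\tag{28}$$

For a dilute aqueous solution in air at 293 K, take $D_1\approx0.25$ cm$^2$s$^{-1}$, $p_{1\infty}/T\approx6\cdot10^{17}$ cm$^{-3}$, $q_1/T\approx18$ and $\kappa_s/4\pi\approx1.9\cdot10^{19}$ cm$^{-1}$s$^{-1}$. The denominator in Eq. (28) is then about 3.5.

## 5. Setting of the steady state from an arbitrary initial state

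We first show that the droplet cannot evaporate completely. Every trajectory exists for all $s\ge0$. Suppose that $\tau_*=\int_0^\infty X\,ds$ is finite. Since $dX/d\tau$ is bounded, $X$ has a limit at $\tau_*$. This limit is zero, because $s=\int d\tau/X$ diverges. Hence $z(\tau_*)=0$.

As in the study of blow-up (Giga & Kohn, 1985), we pass to backward similarity variables $y=z/(\tau_*-\tau)$ and $\rho=-\ln(\tau_*-\tau)$. Equation (8) gives

$$K+y=\frac{1}{\tau_*-\tau}\int_\tau^{\tau_*}W\,d\tau',\qquad \frac{dy}{d\rho}=K+y-W.\tag{29}$$

Once $u\in\Omega$, the first relation confines $K+y$ to the convex hull of $W(\Omega)$, a compact set of positive vectors. The function $\Psi=-S(y)-Q(K+y)$ is therefore bounded. By Eqs. (9) and (12),

$$\frac{d\Psi}{d\rho}=[\nabla Q(W)-\nabla Q(K+y)]\cdot(K+y-W)\le-\gamma\,|j(u)+y|^2.\tag{30}$$

It follows that $j(u)+y\to0$ along some sequence $\rho\to\infty$. Here $y=Y\zeta(u)$ with bounded $Y>0$. A convergent subsequence yields a state in $\Omega$ with $j=-Y\zeta$ and $Y\ge0$. This is a steady state with $J_s\le0$, which was excluded in Section 3. Thus $\tau$ increases without bound.

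Now consider the total relative entropy of the droplet,

$$V\equiv-S-\xi_s\cdot z=XB(u,u_s)\ge0.\tag{31}$$

Writing $j=J_s\zeta_s-(W-W_s)$ and using Eqs. (9), (12) and (13), we find

$$\frac{dV}{d\tau}=(\xi-\xi_s)\cdot j=-J_sB(u_s,u)-(\xi-\xi_s)\cdot(W-W_s)\le-\gamma\,|j-J_s\zeta_s|^2.\tag{32}$$

So $V$ never increases, although it is extensive and the droplet grows. We count $\tau$ from any moment at which all $c_i>0$ (a missing component appears at once) and mark the values at that moment by "in". Integration of Eq. (32) gives $\int_0^\infty|j-J_s\zeta_s|^2d\tau\le V_{\rm in}/\gamma$. By Eq. (8) and the Cauchy–Schwarz inequality,

$$|z-z_{\rm in}-J_s\zeta_s\tau|\le(V_{\rm in}\tau/\gamma)^{1/2}.\tag{33}$$

Therefore $X/\tau\to J_s$ and $\zeta\to\zeta_s$. Also $t=\int R^{-m}d\tau\to\infty$.

*Under assumptions (A)–(D), for every initial size, composition and temperature, the droplet grows without bound and $u\to u_s$ according to Eqs. (24) and (25). At all times,*

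$$B(u,u_s)\le B(u_{\rm in},u_s)\,X_{\rm in}/X.\tag{34}$$

In particular, the exceptional initial concentrations of Kuni et al. (2009) do not occur. They would require one of the factors $1+a\,\delta c_1$ and $1+b\,\delta c_1$ in Eq. (40) of that paper to vanish between $c_{1s}$ and the initial concentration. For an ideal solution, $W_i=\tilde W_ic_i$, these factors equal

$$\frac{J_s+c_2\tilde W_1+c_1\tilde W_2}{J_s+c_{2s}\tilde W_1+c_{1s}\tilde W_2}\qquad\text{and}\qquad\frac{v(c)}{v(c_s)},$$

and both are positive for $0\le c_1\le1$.

Inequality (32) does not require the droplet to be uniform. Let the local state $u(r,t)\in U$ of a spherically symmetric droplet obey any transport equations that conserve matter and enthalpy and have non-negative entropy production. Equation (8) then holds for the total $z$, with $j$ taken at the surface state $u_R$. The entropy balance and Eq. (31) become

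$$\frac{dS}{d\tau}\ge-\xi(u_R)\cdot j(u_R),\qquad V=\int B(u(r),u_s)\,dX.$$

Hence $dV/d\tau\le[\xi(u_R)-\xi_s]\cdot j(u_R)$, and the estimates (32) and (33) follow as before. As long as the solution exists, the average over the molecules of the droplet satisfies

$$\langle B(u(r),u_s)\rangle\le V_{\rm in}/X.\tag{35}$$

To exclude complete evaporation in this case, let $\xi_e=\nabla Q(K)$ be the value of $\xi$ in the environment, and put

$$\mathcal F=-S-\xi_e\cdot z.\tag{36}$$

The quantity $T_e\mathcal F$ is the work of formation of the droplet. By Eq. (12), $d\mathcal F/d\tau\le[\xi(u_R)-\xi_e]\cdot(K-W)\le0$. Moreover, $\mathcal F=V+(\xi_s-\xi_e)\cdot z\ge-{\rm const}\cdot X$. If $\mathcal F_{\rm in}<0$, then $X$ stays away from zero, $\tau\to\infty$ as $t\to\infty$, and Eq. (33) gives $X/\tau\to J_s$.

*A droplet with negative work of formation thus acquires the steady rate $J_s$, and $\langle B\rangle=O(R^{-3})$, however slow its internal transport is.* The exponent cannot be improved in this generality. Without diffusion in the liquid, the initial core keeps its composition, and its contribution to $V$ does not decay.

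## 6. Effects of capillarity and of the transition regime

We return to a uniform droplet and replace Eqs. (2) and (3) by

$$\frac{dx_i}{dt}=R\varphi_i\big[K_i-W_ie^{\Lambda_i/R}\big],\qquad XC\frac{dT}{dt}=\sum_i\Big(q_i-\frac{T\Lambda_i}{R}\Big)\frac{dx_i}{dt}-R\varphi_0\kappa(T-T_e).\tag{37}$$

Here $K_i$, $W_i$, $q_i$ and $\kappa$ have their diffusion values. The Kelvin lengths $\Lambda_i=2\sigma v_i/T$ contain the surface tension $\sigma$ and the partial volumes $v_i$, and have the regularity stated in (A). The transition factors $\varphi_i$ are arbitrary positive smooth functions of $\varepsilon=1/R\ge0$ with

$$\varphi_i=1-l_i/R+O(R^{-2}),\qquad i=0,\dots,N.\tag{38}$$

The interpolation of Fuchs & Sutugin (1970) is an example, with $l_i\sim\lambda/\alpha_i$.

Equations (37) form the autonomous system

$$\frac{du}{ds}=f(u,\varepsilon),\qquad \frac{d\varepsilon}{ds}=-\frac{\varepsilon}{3}\,[J(u,\varepsilon)+f\cdot\nabla\ln v].\tag{39}$$

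At $(u_s,0)$ its Jacobian is block triangular, with the negative eigenvalues $-J_s(1+\eta_k)$ and $-J_s/3$. The domain of attraction of this point is therefore open. By Section 5 it contains the compact set $\Omega\times\{0\}$, and hence also $\Omega\times[0,\varepsilon_*]$ for some $\varepsilon_*>0$.

For small $\varepsilon$, the strict inequalities that drive trajectories into $\Omega$ persist. Entry takes a bounded interval of $s$, during which $R$ changes by a bounded factor. Thus *there is a radius $R_*$ such that any droplet reaching it, in any state $u\in U$, grows without bound and tends to $u_s$.*

A simple condition ensures that a small droplet reaches $R_*$. For this argument only, let $\sigma$ be constant and $v$ independent of $T$. Let the temperature remain in $[T_-,T_+]$, and let $\kappa\varphi_0>\sum_ib_iK_i\varphi_i$ at all $R$. Add $4\pi\sigma R^2$ to $H$ and $2\sigma v_i/R$ to $\mu_i$. Then $dS=-\xi\cdot dz$ still holds. Equations (37) take the form (8), (10), with $A_i$ and $K_i$ multiplied by $\varphi_i$, with $\kappa$ multiplied by $\varphi_0$, and with the same $\xi_e$.

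Consequently $d\mathcal F/dt<0$ except at $\xi=\xi_e$, that is, for a critical droplet, where $T_e\mathcal F=4\pi\sigma R^2/3>0$. If $\mathcal F_{\rm in}<0$, the radius stays away from zero. Were it to stay below $R_*$, the concentrations would also stay away from zero, as in Section 3. The trajectory would then lie in a compact set on which $\mathcal F$ is bounded and $d\mathcal F/dt$ is below a negative constant, which is impossible. So *every droplet with negative work of formation reaches $R_*$, whatever its initial Knudsen number.*

We now find the law of approach. Near $(u_s,0)$, Eq. (23) is replaced by

$$\frac{du}{d\ln R}=-3(1+\hat\eta)(u-u_s)+\frac{3g}{R}+O(|u-u_s|^2+R^{-2}),\qquad g\equiv\frac1{J_s}\frac{\partial f}{\partial\varepsilon}(u_s,0),\tag{40}$$

with a right-hand side smooth in $u$ and $1/R$. Substitute $\bar u=u_s+\sum_{n=1}^3a_nR^{-n}$ and compare powers of $1/R$. This gives $(3-n+3\hat\eta)a_n=r_n$, where $r_1=3g$ and $r_n$ is determined by the preceding coefficients. Since all $\eta_k>0$, these equations have unique solutions for $n=1,2,3$.

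The remainder $e=u-\bar u$ satisfies

$$\frac{de}{d\ln R}=[-3(1+\hat\eta)+o(1)]\,e+O(R^{-4}).$$

Choose $\nu$ with $3<\nu<\min\{4,\,3(1+\eta_1)\}$. In the norm $\|e\|^2=e\cdot E_Se$ we have $d\|e\|/d\ln R\le-\nu\|e\|+{\rm const}\cdot R^{-4}$ at large $R$, whence $e=O(R^{-\nu})$. Therefore

$$u-u_s=\frac{a_1}{R}+\frac{a_2}{R^2}+\frac{a_3}{R^3}+o(R^{-3}),\qquad a_1=3(2+3\hat\eta)^{-1}g,\tag{41}$$

*and all three coefficients are independent of the initial state.*

The difference of two distinct solutions $u^{(1)}(R)$ and $u^{(2)}(R)$ obeys a homogeneous linear equation with the matrix $-3(1+\hat\eta)+O(1/R)$. The correction is integrable in $\ln R$, and Levinson's theorem gives

$$u^{(1)}(R)-u^{(2)}(R)=R^{-3(1+\eta_k)}\,[a+o(1)],\qquad a\ne0,\tag{42}$$

for some $k$. *The exponents of Section 4 thus remain exact for the difference between two droplets compared at equal radii.*

For an isothermal binary droplet, $f=c_2j_1-c_1j_2$ with $j_i=\varphi_i(K_i-W_ie^{\varepsilon\Lambda_i})$. Equations (16), (40) and (41) give

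$$c_1-c_{1s}=\frac{3}{(2+3\eta_c)R}\left[c_{1s}c_{2s}(l_2-l_1)+\frac{c_{1s}W_2\Lambda_2-c_{2s}W_1\Lambda_1}{J_s}\right]+O(R^{-2}).\tag{43}$$

Curvature effects on the composition of gas bubbles were analyzed by Kuchma & Shchekin (2020).

For an estimate, take $c_{1s}=1/2$, $\eta_c=1$, $l_2-l_1=\lambda$, and neglect the Kelvin term. At $R=20\lambda$, the leading term of Eq. (43) is $7.5\cdot10^{-3}$. Under the law $R^{-3(1+\eta_c)}$, a deviation of 0.1 at $R=10\lambda$ would by then have fallen to $1.6\cdot10^{-3}$. The inverse-radius term can thus dominate almost from the start of the diffusion-controlled regime.

## 7. Discussion and conclusions

Setting of the steady state follows from the stability of the solution and from the potential form (10) of the fluxes. Neither depends on the number of components, on ideality, or on closeness to the steady state. The power law of Kuni et al. (2009) is the one-mode case of Eq. (24), which holds for all initial states and includes the condensation heat.

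Three rates should be distinguished. A mixed droplet forgets its initial state at least as fast as $R^{-3(1+\eta_1)}$. With arbitrary internal transport, the mean relative entropy decreases at least as $R^{-3}$ in the two limiting regimes. With finite-size corrections, the deviation of a mixed droplet from the steady state decreases only as $R^{-1}$, unless $g=0$. Droplets of different origin therefore merge onto one curve $u(R)$ well before that curve reaches $u_s$.

Solutions with a miscibility gap violate (B) and are not covered. The Stefan flow, nonstationary transport in the gas and depletion of the vapors also lie outside the equations studied here.
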